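# State transitions of every order and their critical scaling in the mixed nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rational solutions of arbitrary order $N$ of the mixed nonlinear Schrödinger equation as the self-steepening coefficient $a$ and the self phase-modulation coefficient $b$ vary. For $b<b_0=a-a^2/2$ they are rogue waves. For $b>b_0$ they resolve into two trains of $\lceil N/2\rceil$ algebraic solitons (one train if $b=a$), with explicit heights and trajectories. This extends a known first-order diagram to all orders and corrects its rogue-wave boundary. Our main result describes the transition itself. Uniformly for $b$ near $b_0$ and large $|t|$,
$$\sup_x\big||q|^2-1\big|\simeq (a^2|t|)^{-1/2}\,\Phi_N\big(2(b-b_0)|t|\big),$$
where the positive function $\Phi_N$ depends only on $N$. The transition at $b=a$ has a different profile and the time scale $|b-a|^{-3}$.

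**KEYWORDS**: mixed nonlinear Schrödinger equation, state transition, rogue wave, algebraic soliton, critical scaling.

**PACS**: 05.45.Yv, 42.65.Re, 52.35.Sb, 02.30.Ik

---

**Introduction.** The mixed nonlinear Schrödinger (MNLS) equation
$$q_t-iq_{xx}+a(q^*q^2)_x+ib\,q^*q^2=0\tag{1}$$
governs weakly nonlinear Alfvén waves [2] and short pulses in optical fibres. Here $a>0$ measures self-steepening and the real number $b$ measures self phase-modulation (SPM). A Galilean transformation turns (1) into the integrable derivative NLS (DNLS) equation [3].

He, Xu, Ruderman and Erdélyi [1] found a first-order rational solution of (1) on a plane wave. They divided the $(a,b)$-plane into five regions, carrying four soliton states and a rogue wave. He, Xu and Cheng [4] then proved the smoothness of the even-fold Darboux transforms and wrote out the second-order solution. On a modulationally unstable background, DNLS rogue waves of all orders are known [5,6]. Ref. [6] also gives the instability condition and the first-order solution at its threshold. On the stable side, single algebraic solitons and their pair collisions were studied in [7,8]. The alternative between algebraic solitons and rogue waves was examined at first order on periodic backgrounds [9], and recently for the massive Thirring model [10].

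To our knowledge, two questions remain open. The first is the state of a solution of arbitrary order on a stable background. The second is how one state turns into another. At fixed $(x,t)$ the solution is analytic in $b$, while its state is decided at $t=\pm\infty$, so an answer must be uniform in both $b$ and $t$.

In this letter Theorem 2 answers the first question, and Theorems 3 and 4 answer the second. Our Schur-polynomial expansion follows the approach of Yang and Yang to wave patterns [11]. The key step, Lemma 3, is a topological count in the spirit of the work of Masoero and Roffelsen on generalised Hermite polynomials [12].

**Analytical form of the rational solutions.** Put
$$\varepsilon=\frac{2(b-b_0)}{a^2},\quad b_0=a-\frac{a^2}{2},\quad \kappa=\sqrt\varepsilon,\quad m=\frac{1-\varepsilon}{4},\quad y=a[x+2(1-a)t],\quad s=a^2t .$$
The substitution $q=e^{i[-x+(a-b-1)t]}u(y,s)$ turns (1) into
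$$iu_s+u_{yy}-2iu_y+i(|u|^2u)_y+2m(|u|^2-1)u=0.\tag{2}$$
Linear waves on $u=1$ obey $\Omega^2=k^2(k^2+\varepsilon)$, so the background is unstable exactly when $\varepsilon<0$.

Fix $N\ge1$, and let $M=N(N+1)/2$. Fix also a real polynomial $c(\mu)$, which carries the internal parameters. Define
$$P=\mu^2-\mu+m,\quad \tilde P=\mu^2+\mu+m,\quad z=2\mu^2+2m-1,\quad \omega^2=\Delta=z^2-\varepsilon=4P\tilde P .$$
The roots of $P$ are $\mu_\pm=(1\pm\kappa)/2$, and there $z=\pm\kappa$.

We work in the ring $\mathcal R=\mathbb C[\mu]/(P^N)$, where power series in $\omega^2$ terminate. On polynomials, the asterisk conjugates the coefficients. Let $K\psi=\mu\psi^*$ and
$$\phi=\cos\frac{\omega\theta}{2}+2i\tilde P\,\frac{\sin(\omega\theta/2)}{\omega},\qquad \theta=y-zs+c(\mu).$$
Expanding columns in the basis $1,\mu,\dots,\mu^{2N-1}$, set
$$f=\det[\phi,K\phi,\dots,K^{2N-1}\phi],\qquad h=\det[\phi,\dots,K^{2N-2}\phi,K^{2N}\phi],$$
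$$g=f+2h,\qquad u=\frac{fg}{f^{*2}}.\tag{3}$$
This is the $2N$-fold degenerate Darboux transform of the plane wave [4,5], arranged so that $f$ and $g$ are polynomials in $\varepsilon$ as well as in $y$ and $s$. For $c=0$ one reads off $u(0,0)=2N+1$.

**Theorem 1.** *For all real $y,s,\varepsilon$ we have $f\ne0$. The function (3) solves (2), and*
$$|u|^2=1-4\,\mathrm{Im}(f_y/f).\tag{4}$$

*Proof.* Let $\varepsilon\neq1$, so that $P$ and $\tilde P$ are coprime. If $f=0$, then $A\phi+B\phi^*=0$ in $\mathcal R$ for an even polynomial $A$ and an odd polynomial $B$ of degree less than $2N$, not both zero. Combining this relation with its conjugate shows that $AA^*-BB^*$ annihilates the unit $\phi+\phi^*$. This even polynomial is therefore divisible by $P^N\tilde P^N$, and it vanishes because its degree is less than $4N$. On the imaginary axis it equals $|A|^2+|B|^2$, a contradiction.

If $\varepsilon=1$, then $P=\mu(\mu-1)$ and $K^j\phi=\mu^j(1+O(\mu))$. So $f$ is a nonzero multiple of $\det[K^N\phi,\dots,K^{2N-1}\phi]$ taken modulo $(\mu-1)^N$. The same argument applies to this determinant.

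By continuity it suffices to prove the rest for $m\ne0$. Polynomials in $K$ multiply by the rule $K\alpha=\alpha^*K$, and $K^2=\mu^2$ is central. Direct differentiation gives
$$\phi_y=U^0\phi,\qquad \phi_s=-z\phi_y,\qquad U^0=i(K^2+K+m).$$
We have $\det[K\phi,\dots,K^{2N}\phi]=m^Nf^*$. Cramer's rule therefore gives $D=\sum_{j=0}^{2N}D_jK^j$ with $D\phi=0$ and
$$D_{2N}=f/f^*,\qquad D_{2N-1}=-h/f^*,\qquad D_0=m^N .$$
Both $D_y+DU^0$ and $D_s+zD_y$ annihilate $\phi$. Divide them by $D$ on the right. The remainders vanish because $f\neq0$, so
$$D_y+DU^0=UD,\qquad D_s+zD_y=WD,\qquad \deg U,\ \deg W\le2 .$$

The highest and lowest coefficients give $U=i(K^2+vK+m)$ for some function $v$, and $W=W_2K^2+W_1K$ with $W_2=2\partial_y\log D_{2N}$. In the first identity, the coefficient of $K^{2N+1}$ gives $vD_{2N}^*=D_{2N}-2D_{2N-1}$, so $v=u$. The coefficient of $K^{2N}$ gives
$$2\partial_yD_{2N}=2i(D_{2N-1}+uD^*_{2N-1})=i(1-|u|^2)D_{2N}.$$
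This proves (4) and shows that $W_2=i(1-|u|^2)$.

Finally, $D$ intertwines the commuting operators $\partial_y-U^0$ and $\partial_s+z\partial_y$ with $\partial_y-U$ and $\partial_s+z\partial_y-W$. Hence
$$U_s+zU_y-W_y+[U,W]=0.$$
The coefficient of $K^3$ gives $W_1=iu(1-|u|^2)-u_y$. The coefficient of $K$ is then (2). ∎

A second form of the solution is better suited to asymptotics. Write $\langle A+\omega B\rangle=B$ and $p=z+\omega$. For a polynomial $\vartheta(z)$ define
$$\mathcal F_\varepsilon[\vartheta]=\det\big[\langle z^je^{-i\omega\vartheta/2}\rangle,\ \langle z^jp\,e^{-i\omega\vartheta/2}\rangle\big]_{j=0}^{N-1},$$
with columns expanded in $1,z,\dots,z^{2N-1}$ modulo $\Delta^N$. This is a polynomial in $\varepsilon$ and in the coefficients of $\vartheta$. Conjugation, and rescaling of $z$ and $\omega$ by $\lambda$, give
$$\mathcal F_\varepsilon[\vartheta]^*=\mathcal F_\varepsilon[-\vartheta^*],\qquad \mathcal F_\varepsilon[\vartheta(z)]=\lambda^{-2M}\mathcal F_{\varepsilon/\lambda^2}[\lambda\vartheta(\lambda z)].\tag{5}$$

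**Lemma 1.** *For $\varepsilon\ne1$ there is a real $C\neq0$, independent of $y$ and $s$, such that*
$$f=C\,\mathcal F_\varepsilon[\vartheta],\qquad g=(-1)^NC\,\mathcal F_\varepsilon[-\vartheta],\qquad \vartheta=y-zs+d(z).$$
*The polynomial $d$ is continuous in $\varepsilon\ne1$, and $d(\pm\kappa)=c(\mu_\pm)-i/(1\pm\kappa)$.*

*Proof.* An even polynomial in $\mu$ that is divisible by $P^N$ is divisible by $\Delta^N$. Counting dimensions, $\mathcal R=\mathbb C[z]/(\Delta^N)$.

Let $H=(\omega-2\tilde P)e^{-i\omega\theta/2}$. The identity $\mu(\omega+2\tilde P)=-\frac12(1+p)(\omega-2\tilde P)$ gives
$$K^{2j}\phi=\langle\mu^{2j}H\rangle,\qquad K^{2j+1}\phi=\langle-\tfrac12\mu^{2j}(1+p)H\rangle.\tag{6}$$
Moreover $H=\chi e^{-i\omega\vartheta/2}$, where $\chi=-2\tilde P(1-P/\tilde P)^{1/2}$ is a real unit and
$$d=c-\frac{2i}{\omega}\,\mathrm{artanh}\frac{\omega}{2\tilde P}.$$
Since $\tilde P(\mu_\pm)=1\pm\kappa$, this gives $d(\pm\kappa)$.

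Real triangular column operations reduce the multipliers of $H$ in $f$ to $z^j$ and $-z^jp$. In $g$ the last multiplier is $\mu^{2N-2}[\frac12(z-\omega)+\frac12-2m]$, and $-p=(z-\omega)-2z$. So the multipliers in $g$ reduce to $z^j$ and $z^j(z-\omega)$, with the same constant factor. Replacing $\omega$ by $-\omega$ completes the proof. ∎

**Transition between the states.** Let $Q_N$ be the Yablonskii–Vorob'ev polynomial, which has degree $M$; thus $Q_1=\rho$ and $Q_2=\rho^3+4$. Its roots $\rho_1,\dots,\rho_M$ are simple [13], and exactly $\lceil N/2\rceil$ of them are real [14]. For $\varepsilon>0$ put $\gamma_\pm=\kappa(\kappa\pm1)$ and
$$u_\pm(\xi)=\frac{(\gamma_\pm\xi+i)\big(\gamma_\pm\xi-i(1\pm2\kappa)\big)}{(\gamma_\pm\xi-i)^2},\qquad |u_\pm|^2=1+\frac{4\gamma_\pm}{1+\gamma_\pm^2\xi^2},$$
$$y_j^\pm(s)=\pm\Big[\kappa s-\Big(\frac{3s}{2\kappa}\Big)^{1/3}\rho_j\Big]-c(\mu_\pm).$$
The cube root is the real one. The algebraic solitons $u_\pm$ have central intensities $(2\kappa\pm1)^2$.

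**Theorem 2.** *The following hold for every $N$ and every $c$.*

*(i) If $\varepsilon>0$, then uniformly in $y$ as $s\to\pm\infty$,*
$$u=(-1)^N\prod_{\rho_j\in\mathbb R}u_+(y-y_j^+)\,u_-(y-y_j^-)+O(|s|^{-1/3}).$$

*(ii) If $\varepsilon<0$, then $u=(-1)^N+O(R^{-1})$ and $|u|^2=1+O(R^{-2})$ as $R=|y|+|s|\to\infty$.*

*(iii) For all $a,b,t$,*
$$\int_{\mathbb R}(|q|^2-1)\,dx=\frac{4\pi}{a}\Big\lceil\frac N2\Big\rceil\big(1+\mathrm{sgn}(b-a)\big).$$

The diagram is thus the same at every order. We keep the labels of [1] and add two. Each train has $\lceil N/2\rceil$ solitons and velocity $dx/dt=2(a-1)\pm a\kappa$.

**I** ($b>a$). There are two bright trains.

**II** ($b=a$). Here $u_-\equiv1$, and a single bright train of height 9 remains.

**III** ($a-\frac38a^2<b<a$). There is one bright train and one grey train. The phase advances by $4\pi$ across each grey soliton.

**IV** ($b=a-\frac38a^2$). There is a bright train of height 4 and a black train.

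**III′** ($b_0<b<a-\frac38a^2$). There is again one bright train and one grey train, but the phase advance is now $2\pi$. This strip was assigned to the rogue wave in [1].

**C** ($b=b_0$). This is a critical state. By Theorem 3 below, its intensity is localised in space and time, but its phase is not.

**V** ($b<b_0$). The solution is a rogue wave.

The proof uses the following lemma, in which $Z=y^2-\varepsilon s^2$.

**Lemma 2.** *(a) As a polynomial in $(y,s)$, $\mathcal F_\varepsilon[y-zs+d]$ has degree $2M$ and top part $LZ^M$. The constant $L$ is real, nonzero and depends only on $N$. For $d=0$ the part of degree $2M-1$ is $2iMLsZ^{M-1}$.*

*(b) For large $|s|$, uniformly for complex $d$ in a bounded set, the roots of $\mathcal F_1[y-zs+d]$ are simple and satisfy*
$$y=\pm\big[s-(3s/2)^{1/3}\rho_j\big]\mp i-d(\pm1)+O(|s|^{-1/3}),\qquad 1\le j\le M .$$

*Proof.* By (5) and polynomial dependence on $\varepsilon$, it is enough to treat $\mathcal F_1$. The multipliers $z^j,z^jp$ then span the powers $p^k$ with $1-N\le k\le N$.

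Near $z=\pm1$ put $p=\pm e^\zeta$, so that $z=\pm\cosh\zeta$ and $\omega=\pm\sinh\zeta$. The coefficients of $\zeta,\zeta^3,\dots,\zeta^{2N-1}$ of a function $H$ at these two points are linear coordinates for $\langle H\rangle$. Hence $\mathcal F_1$ is a constant times the determinant of these coefficients for the functions $(\pm1)^k\exp[(k-\frac12)\zeta+\sum_l\tau_l^\pm\zeta^l]$, where
$$\sum_{l\ \rm odd}\tau_l^\pm\zeta^l=\frac\zeta2\mp\frac i2\sinh\zeta\;\vartheta(\pm\cosh\zeta).\tag{7}$$

Define $S_l$ by $\sum S_l\zeta^l=\exp\sum\tau_l\zeta^l$, with $S_l=0$ for $l<0$. For $I=\{0\le l_1<\dots<l_N\}$ put
$$\Theta_I=\det(S_{2j-1-l_k}),\qquad |I|=\sum_k l_k-N(N-1)/2 .$$
If $\tau_l$ has weight $l$, then $\Theta_I$ has weight $M-|I|$. Write $\Theta$ for the determinant with $|I|=0$. At $\tau_1=\rho$, $\tau_3=-\frac43$, with all other $\tau_l$ zero, $\Theta$ is a nonzero multiple of $Q_N(\rho)$ [15].

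Cauchy–Binet gives $\mathcal F_1=\sum C_{IJ}\Theta_I(\tau^+)\Theta_J(\tau^-)$. Up to a common factor, $C_{IJ}$ is the determinant with rows $(k-\frac12)^l/l!$ for $l\in I$ and $(-1)^k(k-\frac12)^l/l!$ for $l\in J$.

For $|I|=|J|=0$ these rows form a basis of solutions of a linear recurrence of order $2N$, so this coefficient $C_0$ is nonzero. The reflection $k\mapsto1-k$ multiplies $C_{IJ}/C_0$ by $(-1)^{|I|+|J|}$. So the terms with odd $|I|+|J|$ vanish, and
$$\mathcal F_1=C_0\,\Theta(\tau^+)\Theta(\tau^-)+\sum_{|I|+|J|\ge2}C_{IJ}\,\Theta_I(\tau^+)\Theta_J(\tau^-).\tag{8}$$

Each $\tau_l^\pm$ is affine in $(y,s)$. Up to terms of degree at most $2M-2$, (8) is therefore a nonzero multiple of $(\tau_1^+\tau_1^-)^M$. For $d=0$ we have $4\tau_1^+\tau_1^-=Z+2is+1$, and $d$ does not affect the top part. The constant $L$ is real by (5). This proves (a).

For (b), put $\ell=i(3s/16)^{1/3}$ and $\tau_1^+=\ell\rho$ with $\rho$ bounded. Then $\tau_3^+=-\frac43\ell^3+O(\ell)$, $\tau_1^-\sim is$, and every $\tau_l^\pm$ is $O(s)$. By (8),
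$$\mathcal F_1/(\ell\tau_1^-)^M=\mathrm{const}\cdot Q_N(\rho)+O(\ell^{-2}).$$
Rouché's theorem gives one root $\rho=\rho_j+O(\ell^{-2})$ for each $j$. Since $\tau_1^+=\frac12-\frac i2[y-s+d(1)]$, these are the roots with the upper sign. The lower sign is treated in the same way, and the $2M$ roots exhaust the degree. ∎

*Proof of Theorem 2.* Let $\varepsilon>0$ and $\varepsilon\ne1$. Apply Lemma 1, the scaling (5) with $\lambda=\kappa$, and Lemma 2(b). Up to $O(|s|^{-1/3})$, the roots of $f$ and $g$ are
$$y_j^\pm-\frac{i}{\gamma_\pm}\qquad\text{and}\qquad y_j^\pm+\frac{i(1\pm2\kappa)}{\gamma_\pm},\tag{9}$$
respectively. The set of $\rho_j$ is closed under conjugation and $L$ is real. So $(-1)^Nu$ is the product of all $2M$ factors $u_\pm(y-y_j^\pm)$, with zeros and poles displaced by $O(|s|^{-1/3})$. The poles stay away from the real axis, so the displacement causes an error of the same order. If $\rho_j$ is not real, then $|y-y_j^\pm|\ge\mathrm{const}\,|s|^{1/3}$ and its factor is $1+O(|s|^{-1/3})$. This proves (i) for $\varepsilon\neq1$.

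For $\varepsilon=1$ we use the $N\times N$ determinants modulo $(\mu-1)^N$ from the proof of Theorem 1. Formula (6) and the factorisation of $H$ remain valid there. With $p=e^\zeta$ we have $\mu=\cosh(\zeta/2)$ and $\frac12(1+p)=\mu e^{\zeta/2}$.

After removal of the even factor $\mu^N$, the multipliers of $f$ span $e^{(k+1/2)\zeta}$ for $k=-\frac{N-1}2,\dots,\frac{N-1}2$. In $g$ the last multiplier $-\mu^{N-1}e^{\zeta/2}$ becomes $\mu^{N-1}e^{-\zeta/2}$. This gives the functions $e^{(k-1/2)\zeta}$ and, after reordering, a sign $(-1)^N$. Thus (8) holds for $f$, with a real constant, once the factors in $\tau^-$ are deleted. The same expression with $\tau_1^+-1$ in place of $\tau_1^+$ gives $(-1)^Ng$. The argument of Lemma 2 yields (9) with the upper sign, and (i) follows.

If $\varepsilon<0$, then $Z\asymp R^2$, and Lemma 2(a) gives
$$\mathcal F_\varepsilon[\pm\vartheta]=LZ^M(1+O(R^{-1})),\qquad f_y/f=2My/Z+O(R^{-2}).$$
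With (3) and (4), this proves (ii).

By (4), each root of $f$ contributes $4\pi$ to $\int(|u|^2-1)\,dy$ if it lies below the real axis, and $-4\pi$ if it lies above. The leading coefficient of $f$ is constant and no root is real, so the total is independent of $s$. For $\varepsilon>0$ we evaluate it from (9). The nonreal $\rho_j$ cancel in pairs, and each real one contributes $4\pi(\mathrm{sgn}\,\gamma_++\mathrm{sgn}\,\gamma_-)$. The total is continuous on $\varepsilon<1$, so it vanishes on that whole interval. This proves (iii). ∎

**Critical scaling at $b=b_0$.** Define
$$F(y,s;\varepsilon)=\mathcal F_\varepsilon[y-zs],\qquad \eta=-4\,\mathrm{Im}(F_y/F),\qquad \Phi_N(T)=\sup_y|\eta(y,1;T)| .$$
None of these depends on $c$. By (5), $\sup_y|\eta(y,s;\varepsilon)|=|s|^{-1/2}\Phi_N(\varepsilon|s|)$. Note also that $\varepsilon|s|=2(b-b_0)|t|$.

**Theorem 3.** *The function $\Phi_N$ is finite, continuous and positive on $\mathbb R$, and*
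$$\Phi_N(T)\sim4T^{1/2}\quad(T\to+\infty),\qquad \Phi_N(T)\sim3\sqrt3\,M\,|T|^{-3/2}\quad(T\to-\infty).$$
*Given $N$ and $c$, there are $\varepsilon_0,s_0>0$ with the following property. Put $\nu=|\varepsilon|^{1/2}+|s|^{-1/2}$. Uniformly for $|\varepsilon|\le\varepsilon_0$, $|s|\ge s_0$ and $y\in\mathbb R$,*
$$u=(-1)^N\frac{F}{F^*}+O(\nu),\qquad |u|^2-1=\eta+O\big(\nu\,|s|^{-1/2}\Phi_N(\varepsilon|s|)\big).$$
*In particular,*
$$\sup_y\big||u|^2-1\big|=|s|^{-1/2}\,\Phi_N(\varepsilon|s|)\,\big(1+O(\nu)\big).\tag{10}$$

No relation between $\varepsilon$ and $s$ is assumed. Near the threshold, the rogue wave and the soliton trains share the decay $|t|^{-1/2}$ until $|t|\sim|b-b_0|^{-1}$. After that the contrast either falls like $t^{-2}$ or settles near $4\kappa$. At no order does the wave focus a second time.

At $\varepsilon=0$, $F/F^*$ is a nonconstant function of $y^2/s$. So the critical state leaves a spreading phase defect although its intensity returns to 1.

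The main difficulty is to exclude real zeros of $F$, at which $\eta$ could become unbounded.

**Lemma 3.** *If $y,s,\varepsilon$ are real and $s\neq0$, then $F\ne0$.*

*Proof.* Suppose that $F=0$, and put $\theta=y-zs$ and $\Lambda=\tan(\omega\theta/2)/\omega$. There are polynomials $A(z),B(z)$ of degree less than $N$, not both zero, such that
$$B\equiv\alpha\Lambda\pmod{\Delta^N},\qquad \alpha=i(A+zB).$$
In particular $\alpha\ne0$. Since $\Lambda$ is real, $\alpha B^*-\alpha^*B$ is divisible by $\Delta^N$. Its degree is at most $2N-1$, so it vanishes. Its coefficient of $z^{2N-1}$ is $2i|B_{N-1}|^2$, where $B_{N-1}$ is the coefficient of $z^{N-1}$ in $B$. Hence $\deg B\le N-2$, $\deg\alpha\le N-1$, and $B/\alpha$ is real.

Cancel the greatest common divisor, of degree $r\le N-1$, and take $\alpha$ and $B$ real. Then $B/\alpha-\Lambda$ vanishes at each root of $\Delta$, with total order at least $2N-r$. Set
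$$\Xi=\frac{\alpha+i\omega B}{\alpha-i\omega B}\,e^{-i\omega\theta},\qquad \Gamma=\{z\in\mathbb C:\ |\Xi|=1\}.$$
Changing the sign of $\omega$ inverts $\Xi$, so $\Gamma$ is well defined. It is symmetric about the real axis. The zeros and poles of $\Xi$ lie over the roots of $\alpha^2+\Delta B^2$, and there are at most $2N-2-2r$ such roots.

The set $\Gamma$ is a finite planar graph with the following local structure.

- At infinity, $\log\Xi=\pm isz^2+O(z)$, so $\Gamma$ has four ends.
- At a root of $\Delta$ where $B/\alpha-\Lambda$ has order $n$, we have $\Xi=1$. The number of arcs meeting there is $2n+1$ if $\varepsilon\ne0$, and $2n+2$ if $\varepsilon=0$.
- Any other vertex has degree at least 4.

Let $\Gamma$ have $n_\Gamma$ components. By Euler's formula, the number of bounded faces is
$$\sum_{\rm vertices}\big(\tfrac12\deg-1\big)-2+n_\Gamma\ \ge\ 2N-r-3+n_\Gamma .$$
For $\varepsilon=0$ the bound is larger by one.

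On a bounded face, the branch of $\Xi$ with $|\Xi|<1$ is single-valued and maps the face properly onto the unit disc. Its degree is the number of roots of $\alpha^2+\Delta B^2$ in the face. So there are at most $2N-2-2r$ bounded faces.

This is impossible for $\varepsilon=0$. For $\varepsilon\neq0$ it forces three things: $\Gamma$ is connected, its only vertices are $\pm\kappa$, and every bounded face has degree one.

If $\varepsilon<0$, the real axis lies in $\Gamma$ and contains no vertex. It is then a separate component, a contradiction.

If $\varepsilon>0$, some edge $E$ joins $-\kappa$ to $\kappa$. An edge equal to its mirror image would be the segment $[-\kappa,\kappa]$. But $\Xi$ is real and nonconstant on that segment, so the segment is not in $\Gamma$. Hence $E$ and its mirror image enclose a bounded face adjacent to $E$. Along $E$ the argument of $\Xi$ is strictly monotone, and $\Xi=1$ at both ends, so $E$ alone covers the unit circle. The face has at least one other boundary edge, so its degree is at least two. This is again a contradiction. ∎

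*Proof of Theorem 3.* By Lemmas 2(a) and 3, $|F(y,1;T)|\asymp(1+|y|)^{2M}$ locally uniformly in $T$. So $\Phi_N$ is finite and continuous. By Lemma 2(a) and (5), the coefficient of $y^{2M-2}$ in $F$ has imaginary part $2MLs$. Thus $\eta\sim16Ms/y^3$ for large $y$, and $\Phi_N>0$.

By scaling, $\Phi_N(T)=|T|^{1/2}\sup_y|\eta(y,|T|;\mathrm{sgn}\,T)|$. For $\varepsilon=1$ and large $s$, Lemma 2(b) shows that $\eta$ is a sum of well-separated profiles $\pm4/(1+\xi^2)$, up to $o(1)$. For $\varepsilon=-1$, Lemma 2(a) gives
$$\eta=\frac{16Mys}{(y^2+s^2)^2}+O(R^{-3}),$$
and the first term has maximum $3\sqrt3M/s^2$. These facts give the two asymptotic formulas.

Now let $s>0$, $T=\varepsilon s$ and $G=\mathcal F_\varepsilon[y-zs+d]/F$. We show that, uniformly for complex $d$ in a bounded set,
$$G=1+O(\nu),\qquad G_y/G=O\big(\nu s^{-1/2}\Phi_N(T)\big).\tag{11}$$
The conjugation rule in (5) extends this to $s<0$ and to $\mathcal F_\varepsilon[-\vartheta]$. The theorem then follows from Lemma 1, (3) and (4). Fix a large $T_0$ and consider three ranges.

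*Range $|T|\le T_0$.* Scale with $\lambda=s^{-1/2}$, which makes $d$ of size $O(s^{-1/2})$. The numerator and denominator of $G$ become polynomials in $\lambda y$ of degree $2M$, whose coefficients differ by $O(s^{-1/2})$. The lower bound on $|F|$ gives $G=1+O(s^{-1/2})$ and $G_y/G=O(s^{-1})$. Since $\Phi_N\asymp1$ in this range, (11) holds.

*Range $T\le-T_0$.* Scale with $\lambda=|\varepsilon|^{1/2}$, which makes $d$ of size $O(\lambda)$. By Lemma 2(a), the denominator is dominated by $L(\lambda^2y^2+T^2)^M$, and $d$ changes only terms of lower degree. Hence $G=1+O(\lambda)$ and $G_y/G=O(\lambda^2T^{-2})$. Since $s^{-1/2}\Phi_N(T)\asymp\lambda T^{-2}$, (11) holds.

*Range $T\ge T_0$.* Scale with $\lambda=\kappa$, and multiply the scaled $d$ by a complex number $w$ with $|w|\le1/\kappa$. The product stays bounded. By Lemma 2(b), the scaled roots $Y_j(w)$ are simple, hence holomorphic in $w$, and $Y_j(w)-Y_j(0)=O(1)$. Schwarz's lemma gives $Y_j(1)-Y_j(0)=O(\kappa)$. Also $|\mathrm{Im}\,Y_j(0)|\ge\frac12$. Therefore $G=1+O(\kappa)$ and $G_y/G=O(\kappa^2)$. Since $s^{-1/2}\Phi_N(T)\asymp\kappa$, (11) holds. ∎

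**Critical scaling at $b=a$.** The integral in Theorem 2(iii) jumps at $b=a$, although $u$ is analytic in $b$. The next result shows the scale on which the slower train disappears.

**Theorem 4.** *Let $\delta=(1-\kappa)/2\neq0$, $s=T/\delta^3$ and $y=-\kappa s+Y/\delta$. Define $\hat\tau$ by*
$$\sum_l\hat\tau_l\sigma^l=iY\sigma+2iT\sigma^3+\tfrac12\,\mathrm{artanh}\,\sigma .$$
*Then $\Theta(\hat\tau)\ne0$ for real $Y$ and $T$. As $\delta\to0$, uniformly on compact subsets of $\{T\neq0\}$,*
$$|u|^2-1=-4\delta\,\mathrm{Im}\,\partial_Y\log\Theta(\hat\tau)+O(\delta^2).$$

*Proof.* If $\Theta(\hat\tau)=0$, there is a nonzero polynomial $A(\sigma)$ of degree less than $N$ such that $A\exp\sum\hat\tau_l\sigma^l$ is even up to $O(\sigma^{2N+1})$. Multiply this series by its conjugate and by $\sqrt{1-\sigma^2}$. Then $(1+\sigma)AA^*$ is even to the same order. This is impossible for a polynomial of odd degree at most $2N-1$.

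Scale with $\lambda=\kappa$, and put $\zeta=2\delta\sigma$ in the lower-sign series (7). There $\mu=\delta[\sqrt{1-\sigma^2}+O(\delta)]$, so
$$-\frac{\omega}{2\tilde P}=\frac{\sigma}{1+\sqrt{1-\sigma^2}}+O(\delta).$$
The artanh of the first term is $\frac12\mathrm{artanh}\,\sigma$. With the formula for $d$ in the proof of Lemma 1, this gives $\tau_l^-=(2\delta)^{-l}[\hat\tau_l+O(\delta)]$.

Meanwhile $\tau_1^+\sim is$ and $\tau_l^+=O(s)$, with $|s|\asymp|\delta|^{-3}$. By (8), $f$ is a constant times $(\tau_1^+)^M[\Theta(\hat\tau)+O(\delta)]$, uniformly for bounded complex $Y$. Cauchy's estimate and (4) finish the proof. ∎

**Particular cases.** For $N=1$ and $c=0$,
$$f=1+(1-\varepsilon)Z+2i(s-y),\qquad g=3-(1-\varepsilon)Z+2i(y+s-2\varepsilon s).$$
These are the polynomials $r_1$ and $-r_2$ of [1]. On the lines $y=\pm\kappa s$,
$$|u|^2=\frac{9+4s^2(1\mp\kappa)^2(1\pm2\kappa)^2}{1+4s^2(1\mp\kappa)^2}.$$
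This shows directly that the solution is not localised in time for any $b>b_0$.

Take $a=\frac12$, so that $\varepsilon=8b-3$. For $b=1$ we recover the heights $21\pm4\sqrt5$ of [1], and Theorem 2 shows that they occur at every order. The value $b=\frac25$ lies in the rogue-wave region of [1]. It actually gives bright and grey solitons with central intensities $(9\pm4\sqrt5)/5$. Rogue waves begin only below $b=\frac38$.

For $N=2$ and $\varepsilon>0$, each train has one soliton, at $y=\pm[\kappa s+(6s/\kappa)^{1/3}]-c(\mu_\pm)$. For $N=3$ each train has two, corresponding to $\rho^3=-10\pm6\sqrt5$.

Up to constant factors, the first two crossover polynomials are
$$F=Z+2is\quad(N=1),\qquad F=Z^3+6isZ^2-12s^2(3y^2+\varepsilon s^2)+72is^3\quad(N=2).$$
For $N=1$ this gives $\eta=16ys/(Z^2+4s^2)$ and $\Phi_1(0)=\sqrt2\cdot3^{3/4}$.

**Conclusions.** We have determined the state of the rational solution (3) for every order, every choice of internal parameters, and all $a>0$ and $b$. Rogue waves give way to soliton trains on the curve $b=a-a^2/2$. The curve $b=a-\frac38a^2$ marks a change in the phase of the grey solitons.

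The passage from rogue wave to solitons obeys the uniform law (10), with time scale $|b-b_0|^{-1}$. The passage from grey to bright solitons has time scale $|b-a|^{-3}$. Both limiting profiles are independent of the internal parameters.

Our estimates are not uniform in $N$, and we have not addressed stability under perturbations. For an experiment, (10) predicts that contrast curves measured at different SPM strengths near the threshold collapse onto the single function $\Phi_N$.
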